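\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\fF}{\mathfrak{f}_{\mathfrak{F}}}
\newcommand{\Reg}{\mathfrak{Reg}}
\newcommand{\Rat}{\mathfrak{Rat}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\sh}{\triangleright}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}

\begin{document}

\title{One feedback automaton for regular and $\omega$-regular behaviours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
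We give a short proof of Brengos's Kleene theorems for automata whose type is a monad. We add a feedback loop to an automaton and compute the resulting behaviour as the least solution of three inequalities. This one construction handles both finite and infinite iteration, and closure under composition and suprema reduces to it. No pairing identity, normal form or uniformity principle is needed. We also show that the published statements lack a hypothesis on the admissible transition maps. We give the weakest hypothesis under which both hold and verify it for non-deterministic, tree and probabilistic automata.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kleene's theorem \cite{Kle56} identifies the languages of finite automata with those generated from letters by union, concatenation and star. B\"uchi's counterpart for infinite words \cite{Buc62} needs one more operation, the infinite iteration $(-)^\omega$. For words, one passes from expressions to automata by connecting smaller automata with silent transitions, and one checks the result by inspecting runs.

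Brengos \cite{Bre18,Bre21} extended both theorems to coalgebras $\alpha:n\to Tn$, where $T$ is a monad with a suitably ordered Kleisli category. There $\alpha^\ast$ is a least fixpoint and $\alpha^\omega$ is a greatest fixpoint. For a set $\A$ of admissible transition maps, his theorems read
\[
\Rat(\A)=\Reg(\A)\qquad\text{and}\qquad\omega\Rat(\A)=\omega\Reg(\A).
\]
The left-hand sides are generated from $\A$ by algebraic operations. The right-hand sides consist of behaviours of finite automata with transition map in $\A$.

\subsection{Motivations}

In this generality there are no runs to inspect. Composition distributes over suprema on one side only, so matrix calculus is not available either. The proof in \cite[Section 5.3]{Bre21} extends $(-)^\ast$ beyond endomorphisms, imports the generalized star pairing identity from iteration theories, and puts regular morphisms into a normal form. It then builds and verifies separate automata for composition, suprema, $(-)^\ast$ and $(-)^\omega$.

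Our proof rests on the fact that $y\cdot\alpha^\ast$ is the least $x$ with $y\leq x$ and $x\cdot\alpha\leq x$. The condition $x\cdot\alpha\leq x$ splits over coproducts of states and over suprema of transition maps. Hence the behaviour of a compound automaton can be read off from a few inequalities, and only one such system, the one for feedback, requires an argument.

\subsection{The aim of the paper}

We do the following:
\begin{enumerate}[(A)]
\item prove both Kleene theorems from the definitions, using only the fixpoint theorems of Kleene and Knaster--Tarski;
\item determine for which sets $\A$ the two theorems hold together;
\item check that these include all the instances considered in \cite{Bre21}.
\end{enumerate}
Point (B) is needed because both equalities can fail under the conditions on $\A$ printed in \cite{Bre21} (Example~\ref{ex:counter}). The only obstruction is the inclusion $\A\subseteq\Reg(\A)$, which is one of the clauses of the first theorem there. We prove its other closure clauses for every $\A$, and both equalities whenever the inclusion holds. Corollary~\ref{cor:all} gives a version of the equalities with no hypothesis on $\A$.

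Section~\ref{sec:basic} fixes notation, Section~\ref{sec:automata} contains the entire proof, and Section~\ref{sec:examples} treats the examples.

\section{Basic notions}\label{sec:basic}

We work in the setting of \cite[Section 5]{Bre21}, which we now recall.

\subsection{Lawvere theories}

Fix a monad $T$ on $\mathsf{Set}$. Its \emph{theory} $\T$ is the full subcategory of the Kleisli category on the sets $n=\{1,\dots,n\}$ for $n\geq0$. A morphism $f:m\to n$ of $\T$ is thus a function $m\to Tn$, and $g\cdot f$ means $f$ followed by $g$. We write $\inj_1,\inj_2,\dots$ for the coprojections into a coproduct, $[f,g]$ for a cotuple, and $f+g$ for $[\inj_1\cdot f,\inj_2\cdot g]$. We use freely that
\[
x\cdot[f,g]=[x\cdot f,x\cdot g]\qquad\text{and}\qquad[x,y]\cdot(f+g)=[x\cdot f,y\cdot g].
\]
Each $i\in n$ gives an injection $i_n:1\to n$. The \emph{components} of $f:n\to p$ are the morphisms $f\cdot i_n$. A \emph{base map} is a morphism whose components are all injections, that is, a morphism induced by a function $n\to p$. A \emph{subtheory} of $\T$ is a subcategory that contains all base maps and is closed under cotupling.

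\subsection{Order enrichment}

\begin{asm}
The Kleisli category of $T$ has the following properties.
\begin{enumerate}[(i)]
\item Each $TY$ is a poset, functions $X\to TY$ are ordered pointwise, and composition is monotone.
\item Composition preserves suprema of ascending $\omega$-chains in each argument.
\item We have $x\cdot(f\vee g)=x\cdot f\vee x\cdot g$ and $x\cdot\bot=\bot$.
\item Each hom-set is a complete lattice, with least element $\bot$.
\end{enumerate}
\end{asm}

By (i), cotuples are compared and joined componentwise. A \emph{partial base map} is a morphism each of whose components is an injection or $\bot$. Partial base maps are closed under cotupling and, by (iii), under composition.

\section{Abstract automata and their behaviour}\label{sec:automata}

In this section we define behaviours, state the Kleene theorems and prove them. For $\alpha:n\to n$ put
\[
\alpha^\ast=\mu x.\,(\id\vee x\cdot\alpha),\qquad
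\alpha^+=\alpha^\ast\cdot\alpha,\qquad
\alpha^\omega=\nu x.\,x\cdot\alpha,
\]
where $x$ ranges over $\T(n,n)$ in the least fixpoint and over $\T(n,0)$ in the greatest one. Call a morphism $x:n\to p$ \emph{$\alpha$-invariant} if $x\cdot\alpha\leq x$. The next two lemmas are standard, and we include their proofs.

\begin{lem}\label{lem:star}
For $y:n\to p$, the least $\alpha$-invariant morphism above $y$ is $y\cdot\alpha^\ast$.
\end{lem}
\begin{proof}
By (ii) and Kleene's fixpoint theorem, $\alpha^\ast=\bigvee_k c_k$, where $c_0=\bot$ and $c_{k+1}=\id\vee c_k\cdot\alpha$. By (iii), $y\cdot c_0=\bot$ and $y\cdot c_{k+1}=y\vee(y\cdot c_k)\cdot\alpha$. So $y\cdot\alpha^\ast=\bigvee_k y\cdot c_k$ is the least $x$ with $y\vee x\cdot\alpha\leq x$, by the same theorem.
\end{proof}

\begin{lem}\label{lem:omega}
For $f:m\to n$, $g:n\to m$ and $\alpha:n\to n$ we have:
\begin{enumerate}
\item $(f\cdot g)^\omega=(g\cdot f)^\omega\cdot g$,
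\item $(\alpha^+)^\omega=\alpha^\omega$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $u=(f\cdot g)^\omega$ and $v=(g\cdot f)^\omega$. Since $v\cdot g$ is a fixpoint of $x\mapsto x\cdot f\cdot g$, we have $v\cdot g\leq u$. Symmetrically $u\cdot f\leq v$, so $u=u\cdot f\cdot g\leq v\cdot g$.

(2) As $\alpha\leq\alpha^+$, each of the equations $x=x\cdot\alpha$ and $x=x\cdot\alpha^+$ makes $x$ $\alpha$-invariant. For such $x$, Lemma~\ref{lem:star} gives $x\cdot\alpha^\ast=x$, hence $x\cdot\alpha^+=x\cdot\alpha$. So the two equations have the same solutions.
\end{proof}

\subsection{Finite and infinite behaviour}

A set $\A$ of endomorphisms of $\T$ is \emph{admissible} if it contains all base endomorphisms and all $\bot:n\to n$, and is closed under $+$ and finite suprema. These are the conditions imposed in \cite{Bre21}.

An \emph{$\A$-automaton} is a pair $(\alpha,\F)$ with $\alpha:n\to n$ in $\A$ and $\F\subseteq n$. Let $\fF:n\to n$ be the partial base map whose $i$-th component is $i_n$ for $i\in\F$ and $\bot$ otherwise. The \emph{$\omega$-behaviour} of the automaton is
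\[
\|\alpha,\F\|_\omega=(\fF\cdot\alpha^+)^\omega:n\to0.
\]

\begin{defi}\label{def:reg}
A morphism $m\to p$ is \emph{regular} if it equals $b\cdot\alpha^\ast\cdot j$ for some $\alpha:n\to n$ in $\A$, base map $j:m\to n$ and partial base map $b:n\to p$. We write $\Reg(\A)$ for the collection of regular morphisms, and put
\[
\omega\Reg(\A)=\{\|\alpha,\F\|_\omega\cdot i_n\mid(\alpha:n\to n,\F)\text{ is an $\A$-automaton},\ i\in n\}.
\]
\end{defi}

\begin{rem}
In \cite{Bre21} the map $b$ is written as $j'\cdot\fF$ with $j'$ a base map. For $p\geq1$ this gives exactly the partial base maps, so the definitions agree. For $p=0<m$ no suitable $j$ and $j'$ exist, and even the empty supremum $\bot:m\to0$ would not be regular. Leaving $j'$ undefined outside $\F$, as we do, removes this degenerate exception.
\end{rem}

\subsection{Kleene theorems}

For any set $\G$ of endomorphisms, let $\Rat(\G)$ be the smallest subtheory of $\T$ which
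\begin{enumerate}[(a)]
\item contains $\G$,
\item is closed under finite suprema,
\item is closed under $(-)^\ast$ on endomorphisms.
\end{enumerate}
Its morphisms are called \emph{rational}. Put
\[
\omega\Rat(\G)=\{r^\omega\cdot s\mid r:m\to m\text{ and }s:1\to m\text{ are in }\Rat(\G),\ m\geq0\}.
\]
We first state the results, and prove them in Subsection~\ref{sec:proofs}.

\begin{thm}[Kleene theorem for regular behaviour]\label{thm:fin}
Let $\A$ be admissible. Then $\Reg(\A)$ is a subtheory of $\T$ which satisfies \textup{(b)} and \textup{(c)} and is contained in $\Rat(\A)$. Consequently,
\[
\Rat(\A)=\Reg(\A)\quad\text{if and only if}\quad\A\subseteq\Reg(\A).
\]
\end{thm}

\begin{thm}[Kleene theorem for $\omega$-regular behaviour]\label{thm:inf}
Let $\A$ be admissible with $\A\subseteq\Reg(\A)$. Then
\[
\omega\Rat(\A)=\omega\Reg(\A).
\]
\end{thm}

To obtain the inclusion $\A\subseteq\Reg(\A)$, it is enough that an automaton can perform one step and then stop. Define the \emph{shift} of $\alpha:n\to n$ by
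\[
\alpha^\sh=[\inj_2\cdot\alpha,\bot]:n+n\to n+n.
\]

\begin{cor}\label{cor:all}
Let $\G$ be any set of endomorphisms, and let $\A$ be the least admissible set containing $\alpha$ and $\alpha^\sh$ for all $\alpha\in\G$. Then $\A\subseteq\Reg(\A)$ and
\[
\Rat(\G)=\Rat(\A)=\Reg(\A),\qquad
\omega\Rat(\G)=\omega\Rat(\A)=\omega\Reg(\A).
\]
In particular, both Kleene theorems hold for every admissible set closed under shifts.
\end{cor}

\subsubsection{Proofs}\label{sec:proofs}

Fix an admissible set $\A$. Our one construction adds $m$ new states to an automaton for $r:m\to m$. Silent transitions lead from the new states to the initial states, and from the accepting states back to the new ones.

\begin{lem}[Feedback]\label{lem:feedback}
For every regular $r:m\to m$ there is $\gamma:m+n\to m+n$ in $\A$ such that
\[
r^\ast=[\id,\bot]\cdot\gamma^\ast\cdot\inj_1
\qquad\text{and}\qquad
r^+=[\id,\bot]\cdot\gamma^+\cdot\inj_1.
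\]
\end{lem}
\begin{proof}
Write $r=b\cdot\alpha^\ast\cdot j$ as in Definition~\ref{def:reg}, with $\alpha:n\to n$. Let $\F$ be the set of $i\in n$ for which $b\cdot i_n$ is an injection. Let $d:n\to m+n$ be the base map which agrees with $\inj_1\cdot b$ on $\F$ and with $\inj_2$ outside $\F$. Put
\[
\gamma=(\bot+\alpha)\vee[\inj_2\cdot j,\,d].
\]
Since $[\inj_2\cdot j,d]$ is a base endomorphism, $\gamma\in\A$. For $[u,v]:m+n\to m$ we have
\[
[u,v]\cdot\gamma=[\,v\cdot j,\ v\cdot\alpha\vee[u,v]\cdot d\,].
\]
On $\F$ the morphism $[u,v]\cdot d$ agrees with $u\cdot b$. Outside $\F$ it agrees with $v$, while $u\cdot b$ is $\bot$. Hence $[u,v]$ is $\gamma$-invariant if and only if
\begin{equation}\label{eq:system}
v\cdot j\leq u,\qquad v\cdot\alpha\leq v,\qquad u\cdot b\leq v.
\end{equation}

Let $[u,v]$ be a solution of \eqref{eq:system} with $\id\leq u$. By Lemma~\ref{lem:star}, the last two inequalities give $u\cdot b\cdot\alpha^\ast\leq v$. The first then gives $u\cdot r\leq v\cdot j\leq u$. So $r^\ast\leq u$ by Lemma~\ref{lem:star}, and therefore $r^\ast\cdot b\cdot\alpha^\ast\leq v$.

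Conversely, $u=r^\ast$ and $v=r^\ast\cdot b\cdot\alpha^\ast$ solve \eqref{eq:system}: the first inequality is $r^\ast\cdot r\leq r^\ast$, and the other two hold by Lemma~\ref{lem:star}. This is thus the least solution above $[\id,\bot]$, which means that
\[
[\id,\bot]\cdot\gamma^\ast=[\,r^\ast,\ r^\ast\cdot b\cdot\alpha^\ast\,].
\]
Composing with $\inj_1$ gives $r^\ast$. Composing with $\gamma\cdot\inj_1=\inj_2\cdot j$ gives $r^\ast\cdot r=r^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fin}]
We establish the closure properties in five parts.

\smallskip\noindent\textbf{Part 1.} Every partial base map $b=b\cdot\id^\ast\cdot\id$ is regular. This covers the base maps and $\bot$. Also, if $r$ is regular, $c$ is a partial base map and $h$ is a base map, then $c\cdot r\cdot h$ is regular, directly from the definition.

\smallskip\noindent\textbf{Part 2.} Regular morphisms are closed under cotupling. Indeed, $[x_1,x_2]$ is $(\alpha_1+\alpha_2)$-invariant if and only if each $x_k$ is $\alpha_k$-invariant. So Lemma~\ref{lem:star} gives
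\[
[\,b_1\cdot\alpha_1^\ast\cdot j_1,\ b_2\cdot\alpha_2^\ast\cdot j_2\,]
=[b_1,b_2]\cdot(\alpha_1+\alpha_2)^\ast\cdot(j_1+j_2).
\]

\smallskip\noindent\textbf{Part 3.} Regular endomorphisms are closed under $(-)^\ast$ by Lemma~\ref{lem:feedback}.

\smallskip\noindent\textbf{Part 4.} Let $r:m\to p$ and $s:p\to q$ be regular. The endomorphism $t=[\inj_2\cdot r,\inj_3\cdot s,\bot]$ of $m+p+q$ is regular by Parts 1 and 2. Since $[x,y,z]\cdot t=[y\cdot r,z\cdot s,\bot]$, the least $t$-invariant morphism above $[\bot,\bot,\id]$ is $[s\cdot r,s,\id]$. Hence
\[
s\cdot r=[\bot,\bot,\id]\cdot t^\ast\cdot\inj_1,
\]
which is regular by Parts 3 and 1.

\smallskip\noindent\textbf{Part 5.} Let $r,s:m\to p$ be regular, and let $\tau=[\inj_2,\inj_1]$ swap the summands of $m+m$. A morphism $[x,y]$ is $\tau$-invariant if and only if $x=y$, so the least such morphism above $[r,s]$ is $[r\vee s,r\vee s]$. Hence
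\[
r\vee s=[r,s]\cdot\tau^\ast\cdot\inj_1,
\]
which is regular by Parts 1--4.

\smallskip
Thus $\Reg(\A)$ is a subtheory satisfying (b) and (c). Partial base maps are cotuples of injections and empty suprema, so they are rational. Therefore $\Reg(\A)\subseteq\Rat(\A)$. By minimality of $\Rat(\A)$, equality holds exactly when $\A\subseteq\Reg(\A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
For an $\A$-automaton $(\alpha,\F)$ the morphisms $\fF\cdot\alpha^+$ and $i_n$ are rational. Hence $\omega\Reg(\A)\subseteq\omega\Rat(\A)$.

Conversely, let $r:m\to m$ and $s:1\to m$ be rational, and put $t=\inj_2\cdot[s,r]:1+m\to1+m$. By Lemma~\ref{lem:omega}(1),
\[
t^\omega=([s,r]\cdot\inj_2)^\omega\cdot[s,r]=r^\omega\cdot[s,r],
\]
so $r^\omega\cdot s$ is the first component of $t^\omega$. By Theorem~\ref{thm:fin}, $t$ is regular. Take $\gamma$ from Lemma~\ref{lem:feedback} for $t$, and let $\F$ be the first summand $1+m$ of its state space, so that $\fF=\inj_1\cdot[\id,\bot]$. Parts (1) and (2) of Lemma~\ref{lem:omega} give
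\begin{align*}
\|\gamma,\F\|_\omega\cdot\inj_1
&=(\inj_1\cdot[\id,\bot]\cdot\gamma^+)^\omega\cdot\inj_1\\
&=([\id,\bot]\cdot\gamma^+\cdot\inj_1)^\omega=(t^+)^\omega=t^\omega.
\end{align*}
Thus $r^\omega\cdot s$ is the $\omega$-behaviour of the first state of $(\gamma,\F)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Since $[x,y]\cdot\alpha^\sh=[y\cdot\alpha,\bot]$, Lemma~\ref{lem:star} gives $[\bot,\id]\cdot(\alpha^\sh)^\ast=[\alpha,\id]$. Hence $\G\subseteq\Reg(\A)$. The endomorphisms of $\Rat(\G)$ form an admissible set that contains $\G$ and is closed under shifts, so $\A\subseteq\Rat(\G)$. By Theorem~\ref{thm:fin},
\[
\Rat(\G)\subseteq\Reg(\A)\subseteq\Rat(\A)\subseteq\Rat(\G).
\]
The three are therefore equal, and Theorem~\ref{thm:inf} applies.
\end{proof}

\section{Non-deterministic, tree and probabilistic automata}\label{sec:examples}

We now check the hypothesis for the instances in \cite{Bre21}, and then show that it cannot be dropped. The monads are those of \cite[Sections 2 and 6]{Bre21}.

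\begin{exa}
For words, $T=\mathcal{P}(\Sigma^\ast\times\mathcal{I}d+\Sigma^\omega)$ and $\A$ consists of all functions $n\to\mathcal{P}((\Sigma\cup\{\varepsilon\})\times n)$. For trees, $T=\mathcal{P}T_\Sigma$ and $\A$ consists of all functions assigning to each state a set of trees of height at most one. A shift only renames the targets of transitions and adds states without transitions. So both sets are closed under shifts, and Corollary~\ref{cor:all} applies.
\end{exa}

\begin{exa}
For probabilistic automata, $T=\mathfrak{D}(\Sigma^\ast\times\mathcal{I}d+\Sigma^\omega)$, where $\mathfrak{D}$ is the continuous continuation monad over $[0,1]$. Here $\A$ is the least admissible set containing the set $\G$ of maps that assign to each state a subdistribution on $\Sigma\times n$, viewed as an expectation functional. The zero subdistribution gives $\bot$, so $\G$ is closed under shifts. Corollary~\ref{cor:all} therefore applies to this very set $\A$.
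\end{exa}

\begin{exa}\label{ex:counter}
Take the monad for words over $\Sigma=\{\la,\lb\}$. Let $\A$ consist of the functions $n\to\mathcal{P}((\Sigma\cup\{\varepsilon\})\times n)$ in which every transition labelled by a letter is a self-loop. This set is admissible, and it contains the one-state loops $\la,\lb:1\to1$.

A regular morphism $1\to1$ is the set of labels of the paths from a given state to a given set of states. A loop can be traversed twice, so if this set contains $\la$, it also contains $\la\la$. Thus $\la\in\Rat(\A)\setminus\Reg(\A)$.

The second equality fails as well. For an $\A$-automaton $(\alpha,\F)$, put $\beta=\fF\cdot\alpha^+$ and $L=\beta^\omega$, and define
\[
L'(i)=\{\la w\mid w\in L(i)\text{ begins with }\la\}.
\]
If $w\in L(i)$ begins with $\la$, then $L=L\cdot\beta$ gives $w=uw'$, with a $\beta$-transition from $i$ to some $k$ labelled $u$ and with $w'\in L(k)$. If $u\neq\varepsilon$, repeating the first $\la$-loop gives such a transition labelled $\la u$, so $\la w\in(L\cdot\beta)(i)$. If $u=\varepsilon$, then $\la w\in L'(k)$, so $\la w\in(L'\cdot\beta)(i)$. Hence $L\vee L'\leq(L\vee L')\cdot\beta$, and the Knaster--Tarski theorem yields $L'\leq L$. So no $L(i)$ is the singleton $\{\la\lb\lb\lb\cdots\}$, although this singleton is the $\omega$-rational morphism $\lb^\omega\cdot\la$.
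\end{exa}

\begin{rem}
The proof in \cite{Bre21} treats endomorphisms $h\cdot\alpha\cdot j$, with $\alpha\in\A$ and $h,j$ base maps, as admissible transition maps. This closure property is not among the stated conditions. It implies closure under shifts, because $\alpha^\sh=[\inj_2,\inj_2]\cdot(\alpha+\bot)$. So Corollary~\ref{cor:all} covers every set $\A$ that has it.
\end{rem}

\section{Summary}

Both Kleene theorems follow from the least solution of the system \eqref{eq:system}. The feedback automaton gives $r^\ast$ through its finite behaviour and $r^\omega$ through its B\"uchi behaviour, while composites and suprema are components of stars. Continuity of composition is used only in Lemma~\ref{lem:star}. The argument therefore works in any theory with a componentwise order and finite suprema in which (iii) and that lemma hold and the greatest fixpoints exist.

\subsubsection*{Future work}
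Parity acceptance is described coalgebraically by nested least and greatest fixpoints \cite{USH16}. One may ask whether nested feedback loops give an equally short Kleene theorem for it.

\subsubsection*{Related work}
The setting and the two theorems are due to Brengos \cite{Bre18,Bre21}, and we know of no other proof in this generality. Our automaton $\gamma$ is a variant of the one he uses for $(-)^\ast$, and the morphism $t$ in the proof of Theorem~\ref{thm:inf} is a variant of the last step of his proof. Connecting automata by silent transitions goes back to Thompson \cite{Tho68}. Part 4 is the classical reduction of matrix product to transitive closure \cite{FM71}.

Lemma~\ref{lem:star} is one of Kozen's two induction principles for Kleene algebra \cite{Koz94}. M\"oller \cite{Mol07} studies star and omega under one-sided distributivity, and Das and De \cite{DD24} develop regular languages from least solutions of right-linear systems. The identities of Lemma~\ref{lem:omega} are familiar from omega algebra \cite{Coh00}. They appear for endomorphisms in \cite{Bre21}, with the same argument for (1).

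Kleene theorems for iteration and Conway theories are derived from equational axioms such as the pairing identity \cite{BE93,EH09,EH11}. Abstract Kleene theorems for B\"uchi automata are known over semiring-semimodule pairs \cite{EK05,EFL15}, which require both distributive laws.

What we add to this work is:
\begin{itemize}
\item the direct solution of \eqref{eq:system}, and the reduction of both theorems to this one computation;
\item the exact condition on $\A$, together with the example showing that a condition is needed.
\end{itemize}

\end{document}
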